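\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newenvironment{named}[1]{\par\medskip\refstepcounter{equation}\noindent(\theequation)\quad(\emph{#1}).\ \ignorespaces}{\par\medskip}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Structured Senses, the Russell-Myhill Paradox, and the Limits of Comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much comprehension survives the Russell-Myhill paradox in Church's intensional logic. Walsh proved the premises of the paradox consistent with a predicative schema, by means of models whose senses are coarse-grained. It is shown here that they remain consistent when senses are fully structured and impredicative quantification is permitted over all extensional types. The schema which achieves this is optimal. Given that each entity has as many senses as there are objects, it is the greatest consistent extension of the predicative schema among those which restrict variables by type and meet two closure conditions. The models also answer a question of Walsh about intensional injectivity and Church's iterative axiom. Finally, the consistency of the predicative system, even with structured senses, is shown to be provable in primitive recursive arithmetic.
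\end{abstract}

\tableofcontents

\section{Introduction}

The Russell-Myhill paradox is an argument against structured propositions (\cite{Russell} Appendix~B, \cite{Myhill}). If propositions retain their constituents, then each collection of propositions yields a proposition of its own, and Cantor's theorem forbids this. Walsh \cite{Walsh} formalized the paradox in a version of Church's intensional logic. He proved that its premises are consistent once the comprehension schema, on which Cantor's theorem depends, is restricted predicatively. His theorem leaves two matters unsettled. The senses in his models are not structured, so it does not yet show that the restriction saves the view at which the paradox was aimed. Nor does it say how much of the restriction is needed. The chief purpose of this paper is to settle both matters.

We describe the logic in \S\ref{sec:core}, together with an axiom saying that a complex sense determines its constituents, and we review the predicative response in \S\ref{sec:pred}. In \S\ref{sec:safe} we introduce a much larger schema, which we call \emph{safe}, and state our results. Roughly, the safe schema keeps the predicative restrictions on parameters and on quantifiers over senses, but it lets a concept be defined by quantification over concepts, concepts of concepts, and so on. In \S\ref{sec:model} we build a model of this schema in which senses are structured. In \S\ref{sec:opt} we show that any further relaxation, within a natural class of restrictions by type, is inconsistent.

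In \S\ref{sec:other} we answer Walsh's question whether his consistency theorem can be proved with models that violate either of two principles associated with coarse grain. One of the two fails in our model, and the other is a theorem of his system. The more technical arguments are in the appendices. The last of these gives a finitary consistency proof for the predicative system with structured senses, from which it follows that the safe system is strictly stronger. We use standard facts about forcing, cut elimination and weak subsystems of arithmetic, but no proof here depends on the results of \cite{Walsh}.

\section{The Base System and Two Axioms of Fine Grain}\label{sec:core}

The types are generated from the type $e$ of objects and the type $t$ of truth-values by two operations. The \emph{functional type} $ab$ is that of functions from type $a$ to type $b$, and the \emph{sense type} $a'$ is that of senses for entities of type $a$. Thus concepts have type $et$ and propositions have type $t'$. The \emph{subtypes} of a type are the types which occur in its construction, itself included.

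The language has variables of each type, constants $0,1$ of type $t$, and an identity symbol which may stand between terms of any two types. If $f,x$ have types $ab,a$, then the extensional application $f(x)$ has type $b$. If $f',x'$ have types $(ab)',a'$, then the intensional application $f'\langle x'\rangle$ has type $b'$. The formula $\Delta_a(x',x)$ says that the sense $x'$ \emph{presents} $x$. The \emph{base system} says that $0,1$ are distinct and are the only truth-values, and it has the following axioms at all types (\cite{Walsh} \S\S2--3):
\begin{named}{Sense Determines Reference}
If $\Delta_a(x',x)$ and $\Delta_a(x',y)$, then $x=y$.
\end{named}
\begin{named}{Composition}
If $\Delta_{ab}(f',f)$ and $\Delta_a(x',x)$, then $\Delta_b(f'\langle x'\rangle,f(x))$.
\end{named}
\begin{named}{Extensionality}
Entities of type $ab$ which agree on all arguments are identical.
\end{named}
\begin{named}{Surjectivity}
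Every entity of type $a$ is presented by a sense of type $a'$.
\end{named}
\begin{named}{Senses are Objects}
Every entity of type $a'$ is identical to an entity of type $e$.
\end{named}
\begin{named}{Propositions as Fine-Grained as Objects}\label{pfo}
There is an injection of type $et'$.
\end{named}
\noindent Walsh allows intensional application to be partial, whereas we take it to be total. This only strengthens our consistency results, and our inconsistency results make no use of intensional application.

Nothing in the base system requires a complex sense to retain its constituents, or an entity to have more than one sense. So we consider two further axioms, again at all types:
\begin{named}{Structure}\label{structure}
If $f'\langle x'\rangle=g'\langle y'\rangle$, then $f'=g'$ and $x'=y'$.
\end{named}
\begin{named}{Plenitude}\label{plenitude}
For every entity $f$ of type $a$ there is an injection of type $ee$ each of whose values is identical to a sense of type $a'$ presenting $f$.
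\end{named}
\noindent In Structure, $f'$ and $g'$ need not be assumed to have the same type or to present anything. Injectivity axioms of this kind go back to Church \cite{Church74} and Anderson \cite{Anderson}. Plenitude makes precise the Fregean thought that a referent can be given in indefinitely many ways, which Walsh invokes informally in \cite{Walsh} \S7.

Structure is what drives the original paradox. Let $A$, of type $(t't)t$, hold of those collections of propositions all of whose members are true, and let $A'$ present $A$. If $C'$ presents a collection $C$, then $A'\langle C'\rangle$ is a proposition to the effect that every member of $C$ is true. By Structure, this proposition determines $C'$, and hence $C$.

\section{The Predicative Response and Extant Results}\label{sec:pred}

A \emph{choice instance} for the type $ab$ is a sentence
\begin{equation}\label{choice}
\forall\bar z\,[\forall x\,\exists y\,\varphi(x,y,\bar z)\rightarrow\exists h\,\forall x\,\varphi(x,h(x),\bar z)],
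\end{equation}
where $x,y,h$ have types $a,b,ab$ and $h$ does not occur in $\varphi$. Its \emph{parameters} are the variables $\bar z$, and its \emph{bound variables} are those bound in $\varphi$. Replacing $\exists y$ by $\exists!y$ gives the corresponding \emph{comprehension instance}, which is weaker. The \emph{degree} of a type is defined by
\begin{equation}
\|e\|=\|t\|=1,\qquad\|a'\|=\|a\|,\qquad\|ab\|=\max(\|a\|+1,\|b\|).
\end{equation}
We also speak of the degree of a variable or term, meaning that of its type. An instance for $ab$ is \emph{predicative} if its parameters have degree at most $\|ab\|$ and its bound variables have degree less than $\|ab\|$. The main theorem of \cite{Walsh} is the following:
\begin{named}{Walsh's Predicative Consistency Theorem}\label{walsh}
The base system is consistent with all predicative choice instances.
\end{named}

Walsh's proof uses levels of the constructible hierarchy which can be definably injected into the domain of objects. The injection supplies a canonical sense for each entity, and $f'\langle x'\rangle$ is defined to be the canonical sense of $f(x)$. Consequently just two propositions in these models have the form $f'\langle x'\rangle$, one true and one false.

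The closest result on impredicative comprehension is in a companion paper (\cite{WalshL} \S3). There Walsh shows that second-order abstraction principles such as Basic Law~V are consistent with $\Sigma^1_1$-choice together with full comprehension for formulas which omit the abstraction operator. That result concerns second-order logic and does not involve senses. Behind it lie the consistency proofs for fragments of the \emph{Grundgesetze} due to Parsons \cite{Parsons87}, Heck \cite{Heck} and Ferreira and Wehmeier \cite{FW}. Cruz-Filipe and Ferreira \cite{CF} gave finitary proofs for Heck's system and for its $\Delta^1_1$ and ramified extensions. On the philosophical side, Kment \cite{Kment} and Salm\'on \cite{Salmon} defend fine-grained propositions by rejecting the existence principles used in the paradox. We know of no earlier model of Structure together with the system of \eqref{walsh}, and of no earlier determination of how far its schema can be extended.

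\section{The Safe Response to Russell-Myhill}\label{sec:safe}

To obtain an exact result we must first correct for a way in which degree overcounts. Call a type \emph{finite} if it is built from $t$ by the functional operation alone, and \emph{infinite} otherwise. If $a$ is finite, then an entity of type $ab$ amounts to a finite tuple of entities of type $b$, however large $\|a\|$ may be. So we define the \emph{rank} of a type by
\begin{equation}
|e|=|t|=1,\qquad|a'|=|a|,\qquad
|ab|=\begin{cases}|b|&\text{if $a$ is finite,}\\ \|ab\|&\text{if $a$ is infinite.}\end{cases}
\end{equation}
Finite types have rank $1$. We always have $|c|\leq\|c\|$, with equality if $c$ has no subtype of the form $tb$. No subtype of $c$ has greater rank than $c$, and $|a|<|ab|$ whenever $|ab|\geq2$.

Say that a type is \emph{$n$-safe} if each sense type among its subtypes has rank less than $n$. All types of rank less than $n$ are $n$-safe, and so are all types built without the prime. Our schema is then the following:
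\begin{named}{Safe Choice Schema}\label{safe}
If $a$ is finite, every choice instance for $ab$ is safe. If $a$ is infinite and $n=\|ab\|$, a choice instance for $ab$ is safe if its parameters have rank at most $n$ and its bound variables have $n$-safe types.
\end{named}
\noindent Every predicative instance is safe. But a safe definition of a concept may also quantify over the types $et$, $(et)t$, $((et)t)t,\ldots$, and it may mix these quantifiers with presentation and intensional application. The diagonal argument is still blocked, since an injection from concepts to objects has rank $3$ and cannot be a parameter, and the senses of concepts cannot be quantified over. In \S\ref{sec:model} we prove:
\begin{named}{Safe Consistency Theorem}\label{main}
The base system, Structure, Plenitude and the Safe Choice Schema are jointly consistent. They have a model whose objects are the natural numbers, and in which every sense is built in exactly one way, by finitely many intensional applications, from senses which are not themselves applications.
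\end{named}

To say that this is best possible, we need to specify the competitors.
\begin{named}{Restriction}\label{restriction}
A \emph{restriction} $\mathcal R$ assigns to each functional type $ab$ a set $B_{ab}$ of types for bound variables and a set $P_{ab}$ of types for parameters, such that
\begin{itemize}
\item[(i)] $B_{ab}$ contains all types of degree $<\|ab\|$, and $P_{ab}$ all types of degree $\leq\|ab\|$;
\item[(ii)] both sets are closed under subtypes;
\item[(iii)] if $cd\in P_{ab}$, then $c\in B_{ab}$.
\end{itemize}
The schemata of \emph{$\mathcal R$-choice} and \emph{$\mathcal R$-comprehension} consist of the instances which respect $\mathcal R$.
\end{named}
\noindent Clause (i) says that we are extending the predicative schema. Clause (iii) reflects the fact that, by Extensionality, an identity between parameters of type $cd$ is a concealed quantification over type $c$. The predicative and safe schemata both arise from restrictions, as the facts about rank noted above show. In \S\ref{sec:opt} we prove that the safe restriction is the greatest consistent one:
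\begin{named}{Optimality Theorem}\label{optimal}
For every restriction $\mathcal R$, the following are equivalent.
\begin{itemize}
\item[(I)] The base system is consistent with Plenitude and $\mathcal R$-comprehension.
\item[(II)] Whenever $a$ is infinite and $n=\|ab\|$, every type in $B_{ab}$ is $n$-safe and every type in $P_{ab}$ has rank at most $n$.
\item[(III)] The base system is consistent with Structure, Plenitude and $\mathcal R$-choice.
\end{itemize}
\end{named}
\noindent So Structure and choice cost nothing: they can be added to any restriction which is consistent without them.

A predicativist may object that the proofs of \eqref{walsh} and \eqref{main} both use impredicative set theory. For the predicative schema this can be avoided, as we show in Appendix~3:
\begin{named}{Finitary Consistency Theorem}\label{finitary}
Primitive recursive arithmetic proves that the base system, Structure, Plenitude and the predicative choice instances are jointly consistent.
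\end{named}
\noindent For the safe schema it cannot be avoided. Plenitude, applied to the truth-value $1$, gives an injection of the objects into themselves which misses the senses of $0$. Since the safe schema includes full second-order comprehension, Dedekind's construction then interprets second-order arithmetic. By \eqref{finitary} and G\"odel's second incompleteness theorem, the predicative system does not interpret even $\mathsf{ACA}_0$. Hence it does not prove the safe schema.

\section{The Consistency of the Safe Response}\label{sec:model}

This section is devoted to the Safe Consistency Theorem \eqref{main}. From Walsh we take the plan of drawing the entities of each rank from a model of their own and naming them by objects. We replace his constructible levels by a tower of generic extensions, each of which makes the previous stage countable.

Let $M_2\subseteq M_3\subseteq\cdots$ be countable transitive models of $\mathsf{ZFC}$.\footnote{As usual, a sufficiently large finite fragment is meant. Our constructions are uniform in types and formulas and concern only set-sized structures. So one fragment serves throughout, and \eqref{main} is a theorem of $\mathsf{ZFC}$.} For $n\geq2$, let $H_n$ be the set of hereditarily countable sets of $M_n$, and let $H_1$ be the set of hereditarily finite sets. Write $\HH_{n,k}$ for the structure $(H_k,\in,H_n,\ldots,H_k)$, in which the displayed sets are unary predicates.
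\begin{named}{Proposition on Towers}\label{towers}
The models can be so chosen that, for all $k\geq n\geq2$:
\begin{itemize}
\item[(I)] the set $\mathcal P(H_n)\cap M_n$ is countable in $M_{n+1}$;
\item[(II)] every relation on $H_n$ definable in $\HH_{n,k}$ with parameters from $H_n$ belongs to $M_n$.
\end{itemize}
\end{named}
\noindent Part (II) is the source of impredicative comprehension. It rests on the homogeneity of the collapse, a device of L\'evy and Solovay (cf.\ \cite{Solovay}). For the use of homogeneous forcing to obtain comprehension with restricted parameters, see Kanovei and Lyubetsky \cite{KL}. We fix such a tower, and note that $H_n\in H_{n+1}$ for all $n\geq1$.

Next we name the members of $H_n$ by numbers. The whole naming cannot lie in $M_n$, but enough of its parts must. For $n\geq2$, let $N_n$ be the set of injections $p\in M_n$ such that $\omega\subseteq\mathrm{dom}(p)\subseteq H_n$ and the range of $p$ is a coinfinite subset of $\omega$. Then $N_n\in M_n$ and $N_n\subseteq H_n$.
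\begin{named}{Proposition on Names}\label{names}
For each $n\geq2$ there is an injection $r_n:H_n\rightarrow\omega$ in $M_{n+1}$ such that the set $G_n=\{p\in N_n:p\subseteq r_n\}$ has the following properties.
\begin{itemize}
\item[(I)] It is closed under binary unions, and its union is $r_n$.
\item[(II)] Let $A\in H_n$, and let $R\subseteq A\times N_n$ belong to $M_n$. Suppose that each $x\in A$ satisfies $R(x,q)$ for some $q\in G_n$. Then there is a single $p\in G_n$ such that each $x\in A$ satisfies $R(x,q)$ for some $q\subseteq p$.
\end{itemize}
\end{named}
\noindent Both propositions are proved in Appendix~1. Fix these maps $r_n$, and fix any injection $r_1:H_1\rightarrow\omega$ in $M_2$.

We can now define the model $\D$. Let $[i,j]$ and $[i,j,w]$ be recursive injective codings of pairs and triples of numbers, with each code at least as large as its entries. Let $\#a$ be a G\"odel number for the type $a$. The domains are
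\begin{equation}\label{domains}
\begin{gathered}
D_e=\omega,\qquad D_t=\{0,1\},\qquad D_{ab}=\{f\in H_{|ab|}:f\text{ is a function }D_a\rightarrow D_b\},\\
D_{a'}=\{[\#a,j,w]:w\in\omega,\text{ and }j=0\text{ or }j=r_{|a|}(f)+1\text{ for some }f\in D_a\}.
\end{gathered}
\end{equation}
An induction on types shows that $D_c\subseteq H_{|c|}$ and $D_c\in H_{|c|+1}$. Hence if $|ab|=n\geq2$, then $D_a\in H_n$, and $D_{ab}$ consists of all the functions from $D_a$ to $D_b$ which lie in $M_n$. If $a$ is finite, then $D_a$ is finite and $D_{ab}$ contains every function from $D_a$ to $D_b$.

Identity and extensional application have their usual meanings. A sense has three entries, which record its type, its referent (if any), and its mode of presentation. Accordingly, for $s\in D_{(ab)'}$ and $u\in D_{a'}$, we set
\begin{equation}\label{operations}
\Delta_a([\#a,j,w],f)\Longleftrightarrow j=r_{|a|}(f)+1,\qquad\quad
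s\langle u\rangle=[\#b,\,j,\,[s,u]+1].
\end{equation}
In the second clause, $j=r_{|b|}(f(x))+1$ if $s$ presents $f$ and $u$ presents $x$, and $j=0$ if either presents nothing. The point of this definition is that a complex sense records its referent alongside its constituents. One can therefore read off the truth-value of a proposition without evaluating its constituents, whose rank may be high.

Sense Determines Reference holds because each $r_n$ is injective. Composition, Extensionality, Surjectivity and Senses are Objects are immediate from the definitions. For $f\in D_a$, the map $w\mapsto[\#a,r_{|a|}(f)+1,w]$ is recursive and so belongs to $M_2$. This gives Plenitude and, when $a=t$, the axiom \eqref{pfo}. Structure holds because the third entry of $s\langle u\rangle$ determines $s$ and $u$. Moreover, $s$ and $u$ are smaller numbers than $s\langle u\rangle$, so the decomposition of any sense terminates. The proof of \eqref{main} is completed by the following, which we verify in Appendix~2:
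\begin{named}{Theorem on Satisfaction of Safe Choice}\label{satisfaction}
Every safe choice instance is true in $\D$.
\end{named}

\section{The Optimality of the Safe Response}\label{sec:opt}

We turn to the Optimality Theorem \eqref{optimal}. That (II) implies (III) follows from \eqref{main}, and that (III) implies (I) is trivial. To show that (I) implies (II), fix a model of the base system, Plenitude and $\mathcal R$-comprehension. It satisfies predicative comprehension by \eqref{restriction}(i). In particular it contains all constant functions, and so by induction each type has at least two entities. For sense types and for $e$, use the senses of two distinct entities.

By a \emph{class} we mean a collection of objects of the model. For $m\geq2$, an \emph{$m$-class} is one defined by a formula with parameters of degree at most $m$ and bound variables of degree less than $m$. Call $cd$ a \emph{class type} if either $c$ is infinite, or $c$ is finite and $d$ is a class type. Our first task is to show that the entities of a class type of rank $m$ code all the $m$-classes.

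If $c$ is not functional, let $Z_c(y)$ be $y=o_c$, where $o_t$ is $0$ and otherwise $o_c$ is an object identical to some entity of type $c$. Let $Z_{cd}(y)$ be $\forall u\,Z_d(y(u))$. Constant functions show that in every type some entity satisfies $Z$ and some entity does not. For each finite type $d$, use Plenitude to fix an injection $\chi_d$ of type $ee$ whose values are senses of type $d'$. We now define formulas $J_c(x,y)$ for infinite types $c$ and $E_c(x,F)$ for class types $c$. In these, $x,z$ have type $e$ and $y,F$ have type $c$:
\begin{equation}
\begin{aligned}
J_e(x,y)&\equiv y=x,\\
J_{d'}(x,y)&\equiv y=\chi_d(x)&&\text{if $d$ is finite,}\\
J_{d'}(x,y)&\equiv\exists f\,(\Delta_d(y,f)\wedge J_d(x,f))&&\text{if $d$ is infinite,}\\
J_{cd}(x,y)&\equiv\forall u\,J_d(x,y(u))&&\text{if $c$ is finite,}\\
J_{cd}(x,y)&\equiv\forall z\,(E_{cd}(z,y)\leftrightarrow z=x)&&\text{if $c$ is infinite,}\\
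E_{cd}(x,F)&\equiv\exists u\,E_d(x,F(u))&&\text{if $c$ is finite,}\\
E_{cd}(x,F)&\equiv\exists u\,(J_c(x,u)\wedge Z_d(F(u)))&&\text{if $c$ is infinite.}
\end{aligned}
\end{equation}
Inspection of this recursion yields:
\begin{named}{Complexity of the Coding}\label{complexity}
The fixed parameters in $J_c$ and $E_c$ have degree at most $2$. The type of each bound variable of $J_c$ is $e$ or a subtype of $c$. The type of each bound variable of $E_c$ is $e$ or a subtype of $c_1$ for some subtype $c_1c_2$ of $c$, and so has degree less than $\|c\|$.
\end{named}
\noindent The formulas behave as intended:
\begin{named}{Proposition on Coding}\label{coding}
(I) If $c$ is infinite, then $J_c(x,y)$ defines a partial function $y\mapsto x$ from the entities of type $c$ onto the objects. (II) If $c$ is a class type, then every $|c|$-class is $\{x:E_c(x,F)\}$ for some $F$ of type $c$.
\end{named}
\noindent We prove both parts by induction on the type. Part (I) is clear for $e$ and for $d'$ with $d$ finite. For $d'$ with $d$ infinite, it follows from the induction hypothesis because presentation is a partial surjection. For $cd$ with $c$ finite, both parts follow from the induction hypothesis on taking constant functions.

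Consider finally $cd$ with $c$ infinite, and let $m=|cd|=\|cd\|$. Let $\psi(x)$ define an $m$-class, and choose $v_1,v_0$ of type $d$ with $Z_d(v_1)$ and $\neg Z_d(v_0)$. By \eqref{complexity}, predicative comprehension gives $F$ of type $cd$ with
\begin{equation}\label{cases}
F(u)=\begin{cases}v_1&\text{if }\exists x\,(J_c(x,u)\wedge\psi(x)),\\v_0&\text{otherwise.}\end{cases}
\end{equation}
By part (I) for $c$, we have $E_{cd}(x,F)$ just in case $\psi(x)$. This proves (II), and applying (II) to singletons proves (I).

The same argument converts the permissions granted by $\mathcal R$ into facts about classes:
\begin{named}{Proposition on Transfer}\label{transfer}
Let $a$ be infinite and $n=\|ab\|$. Every class defined by a formula whose bound variables have types in $B_{ab}$ and whose parameters have types in $P_{ab}$ is an $n$-class.
\end{named}
\noindent For, $\mathcal R$-comprehension supplies an $F$ of type $ab$ as in \eqref{cases}. The class is then $\{x:E_{ab}(x,F)\}$, which is an $n$-class by \eqref{complexity}.

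On the other hand, each class type $d$ has a Russell class, defined with $s$ of type $d'$ and $F$ of type $d$ by
\begin{equation}\label{russell}
\rho_d(x)\equiv\exists s\,\exists F\,(s=x\wedge\Delta_d(s,F)\wedge\neg E_d(x,F)).
\end{equation}
This is not a $|d|$-class. If it were, then by \eqref{coding} it would be $\{x:E_d(x,F)\}$ for some $F$. Take a sense presenting $F$, and let $x$ be the object identical to this sense. Since sense determines reference, $\rho_d(x)$ would hold just in case $\neg E_d(x,F)$, and so just in case $\neg\rho_d(x)$.

Now let $a$ be infinite and $n=\|ab\|$. Suppose first that $B_{ab}$ contains a type which is not $n$-safe. By closure under subtypes, it contains a sense type $d'$ with $|d|\geq n$, and we take the shortest such. Strip finite arguments from the front of $d$ for as long as possible. This preserves rank, so the result is not $e$ or $t$. By minimality it is not a sense type either. Hence $d$ is a class type. The bound variables of $\rho_d$ have types in $B_{ab}$, and its parameters have degree at most $2$. By \eqref{transfer} it defines an $n$-class, and hence a $|d|$-class, which is impossible.

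Suppose second that $P_{ab}$ contains a type $c$ with $|c|>n$, and take the shortest such. Removing a prime or a finite first argument preserves rank, so $c$ is a class type. The formula $\rho_{ab}$ has bound variables of degree at most $n$, and so it defines a $|c|$-class. By \eqref{coding}, this class is $\{x:E_c(x,F)\}$ for some $F$ of type $c$. The parameters of $E_c(x,F)$ have types in $P_{ab}$. By \eqref{complexity} and \eqref{restriction}, its bound variables have types in $B_{ab}$. So by \eqref{transfer}, $\rho_{ab}$ defines an $n$-class. This is impossible, since $ab$ is a class type of rank $n$, and the proof of \eqref{optimal} is finished.\footnote{This second case generalizes Walsh's argument in \cite{Walsh} \S4 that parameters cannot be left wholly unrestricted.}

Plenitude was used only to obtain the maps $\chi_d$, and for $d=t$ the injection of \eqref{pfo} does just as well. So the inconsistency arises over the base system alone whenever neither $ab$ nor the offending type has a subtype $d'$ with $d$ both finite and functional.

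\section{Church's Other Axiom and Intensional Injectivity}\label{sec:other}

Walsh's models satisfy the following two principles. The first is his version of Church's Axiom~16 (\cite{Church51}), which has been criticized by Parsons \cite{Parsons01} and Klement \cite{Klement}.
\begin{named}{Iterative Axiom}\label{iterative}
If $f',g'$ present distinct functions of type $ab$, then there is a sense $x'$, presenting something, such that $f'\langle x'\rangle$ and $g'\langle x'\rangle$ present distinct entities.
\end{named}
\begin{named}{Characterization of Intensional Injectivity}\label{injectivity}
A function $f$ is injective just in case, for every $f'$ presenting it, $f'\langle x'\rangle=f'\langle y'\rangle$ implies that $x'$ and $y'$ present the same entity.
\end{named}
\noindent At the end of \cite{Walsh} \S6, he asks whether \eqref{walsh} can be proved with models in which either of these fails.

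For \eqref{injectivity} the answer is yes. Structure makes its right-hand side true of every function, constant functions included, and so it fails in $\D$ at every functional type. For instance, the senses of ``the father of Cain'' and ``the father of Abel'' may differ although the fathers do not.

For \eqref{iterative} the answer is no, because it follows from the base system. Let $f',g'$ present distinct functions $f,g$. By Extensionality there is $x$ with $f(x)\neq g(x)$, and by Surjectivity some $x'$ presents $x$. By Composition, $f'\langle x'\rangle$ and $g'\langle x'\rangle$ present $f(x)$ and $g(x)$. Since this axiom holds in $\D$, it is no sign of coarse grain.

What does go beyond the base system is the version which drops the assumption that $f'$ presents something:
\begin{equation}\label{sixteen}
[\forall x',x\,(\Delta_a(x',x)\rightarrow\Delta_b(f'\langle x'\rangle,f(x)))]\rightarrow\Delta_{ab}(f',f).
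\end{equation}
This is independent of the whole system of \eqref{main}. It holds in $\D$, since there $f'\langle x'\rangle$ presents something only if $f'$ does, and then Composition and Extensionality show that $f'$ presents $f$. To make it fail, alter \eqref{operations} in the case $b=t$, so that $j=r_1(0)+1$ when $s$ or $u$ presents nothing. Propositions with an empty constituent are then false, and the proofs in \S\ref{sec:model} and Appendix~2 are unaffected. An empty sense of type $(et)'$ now satisfies the antecedent of \eqref{sixteen} with $f$ the constant function $0$, but it does not present $f$.

Finally, Walsh proves his theorem also for a language with \emph{representation functions} $\nabla_a$, which satisfy $\Delta_a(\nabla_a(f),f)$ and allow him to interpret a fragment of Gallin's logic. These too are compatible with Structure. In $\D$ we may put $\nabla_a(f)=[\#a,r_{|a|}(f)+1,0]$. As we note at the end of Appendix~2, all predicative choice instances in the expanded language are then true.

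\section{Conclusions}

Restricting comprehension does save structured senses from the Russell-Myhill paradox, and the restriction needed is much milder than predicativity. One may keep impredicative quantification over every extensional type. What must be limited are the parameters and the quantifiers over types built from senses, and among restrictions in the sense of \eqref{restriction} the Optimality Theorem gives the exact limits. One who prefers the predicative schema can have structured senses together with a finitary consistency proof.

Our classification does not cover schemata which violate the closure conditions of \eqref{restriction}, or which select formulas by something other than the types of their variables. Like Walsh, we have not adopted Church's identification of $(ab)'$ with $a'b'$, and our language has no lambda-terms. We have also not determined the exact consistency strength of either the safe or the predicative system.

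\section{Appendix 1: Proofs of the Propositions on Towers and Names}

We begin with the Proposition on Towers \eqref{towers}. For the facts about forcing which we use, see \cite{Jech} Chapters 14--15. Let $M_2$ be any countable transitive model, and in it define $\kappa_1=\omega$ and $\kappa_n=2^{2^{\kappa_{n-1}}}$. Let $Q_n$ be the set of finite partial functions from $\omega$ to $\kappa_n$. For $n\geq2$, choose a surjection $g_n:\omega\rightarrow\kappa_n$ which is $Q_n$-generic over $M_n$, and put $M_{n+1}=M_n[g_n]$.

By the product lemma, $M_n$ is an extension of $M_2$ by a forcing of size at most $\kappa_{n-1}$. Counting names shows that in $M_n$ the power set of the continuum has size at most $|\kappa_n|$. Since $H_n$ has the size of the continuum in $M_n$, part (I) follows.

For part (II), the sequence $(g_n,\ldots,g_{k-1})$ is generic over $M_n$ for the product $Q_n\times\cdots\times Q_{k-1}$. Changing finitely many values of these functions gives another generic sequence, which generates the same models $M_n,\ldots,M_k$ and hence the same structure $\HH_{n,k}$. Any condition can be met by such a change. So if $\bar x$ is from $H_n$ and $\HH_{n,k}\models\theta(\bar x)$, then no condition forces the contrary. The same holds for $\neg\theta$. Thus $\HH_{n,k}\models\theta(\bar x)$ just in case the empty condition forces this, and the latter relation is definable in $M_n$.

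We turn to the Proposition on Names \eqref{names}. A \emph{stage} is a pair $(p,F)$, where $p\in N_n$ and $F$ is a finite set of numbers outside the range of $p$. Think of $F$ as a set of numbers which will never be used as names. Stages are ordered by inclusion in both coordinates. Working in $M_{n+1}$, we build an increasing $\omega$-sequence of stages, starting from the map $i\mapsto2i$ on $\omega$ and the empty set. We let $r_n$ be the union of the first coordinates. By \eqref{towers}(I), the following tasks form a countable set in $M_{n+1}$, and we perform them one at a time.

First, for each $x\in H_n$ we put $x$ into the domain of $p$, and for each $i$ we make $F$ have at least $i$ members. Both are possible because the range of $p$ is coinfinite. As a result, $r_n$ is an injection on $H_n$ with coinfinite range. This gives part (I).

Second, there is a task for each pair $A,R$ with $A\in H_n$ non-empty and $R\subseteq A\times N_n$ in $M_n$. Say that a stage $(p,F)$ \emph{serves} $x$ if $R(x,q)$ for some $q\subseteq p$. Let $(p,F)$ be the current stage. There are two cases, and the distinction between them is absolute between $M_n$ and $M_{n+1}$.

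Suppose that there are $x\in A$ and an extension $(p^*,F^*)$ of $(p,F)$ such that no extension of $(p^*,F^*)$ serves $x$. Then we pass to $(p^*,F^*)$. In the end no $q\in G_n$ satisfies $R(x,q)$, for otherwise $(p^*\cup q,F^*)$ would be a stage serving $x$. So the hypothesis of part (II) fails for $A,R$.

Otherwise, we work in $M_n$ and enumerate $A$ as $x_0,x_1,\ldots$. Choose an increasing sequence of stages $(p_i,F_i)$, beginning with $(p,F)$, such that $(p_{i+1},F_{i+1})$ serves $x_i$ and $F_{i+1}\neq F_i$. The union $p^*$ of the $p_i$ lies in $M_n$, and its range misses the infinite set $\bigcup_iF_i$. Hence $(p^*,F)$ is a stage, and we pass to it. Since it serves every member of $A$, the conclusion of part (II) holds with $p^*$.

\section{Appendix 2: Verification of the Safe Choice Schema}

Here we prove \eqref{satisfaction}. If $a$ is finite, then $D_{ab}$ contains every function from $D_a$ to $D_b$, and all choice instances for $ab$ are true. So let $a$ be infinite, let $n=\|ab\|=|ab|$, and let $\varphi(x,y,\bar z)$ be the formula in a safe instance. Its free variables have rank at most $n$, and its bound variables have $n$-safe types. We shall approximate the intensional part of $\D$ inside $M_n$, and then use \eqref{towers} to handle the quantifiers.

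For $p\in N_n$ and $|c|\leq n$, we define $D^p_c$ by recursion on $c$. If $|c|<n$, it is $D_c$. For types of rank $n$ we put
\begin{equation}
\begin{aligned}
D^p_{cd}&=\{f\in\mathrm{dom}(p):f\text{ is a function }D_c\rightarrow D^p_d\},\\
D^p_{c'}&=\{[\#c,j,w]:w\in\omega,\text{ and }j=0\text{ or }j=p(f)+1\text{ for some }f\in D^p_c\}.
\end{aligned}
\end{equation}
Since $\omega\subseteq\mathrm{dom}(p)$, every $D^p_c$ with $|c|=n$ is a subset of $\mathrm{dom}(p)$. These domains increase with $p$. Let $\D^p$ be the structure with these domains in which presentation and intensional application are defined by \eqref{operations}, with $p$ in place of $r_n$. The domains are closed under both kinds of application. For, if $f\in D^p_{cd}$ and $u\in D_c$, then $f(u)\in D^p_d$, and so $f(u)$ has a $p$-name when $|d|=n$. Each domain, relation and operation of $\D^p$ belongs to $H_n$, and its dependence on $p$ is given by a function in $M_n$.
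\begin{named}{Proposition on Approximation}\label{approx}
If $p\in G_n$, then $\D^p$ is a substructure of the part of $\D$ of rank at most $n$, and it contains the referent of each of its senses that has one. Moreover, $D_c=\bigcup_{p\in G_n}D^p_c$ whenever $|c|\leq n$.
\end{named}
\noindent The first sentence holds because $p\subseteq r_n$ and $r_n$ is injective. The second is proved by induction on the type, and only functional types $cd$ of rank $n$ need comment. Let $f\in D_{cd}$. By the induction hypothesis, each $u\in D_c$ has $f(u)\in D^q_d$ for some $q\in G_n$. This relation between $u$ and $q$ lies in $M_n$, and $D_c\in H_n$. So by \eqref{names}(II), a single $p\in G_n$ works for all $u$. By \eqref{names}(I), we may enlarge $p$ so that $f\in\mathrm{dom}(p)$, and then $f\in D^p_{cd}$.

The role of safety is to keep the senses mentioned by $\varphi$ within these approximations:
\begin{named}{Proposition on Terms}\label{terms}
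Let $p\in G_n$. Give the free variables of $\varphi$ values in $\D^p$, and give its bound variables any values in $\D$. Then every term in $\varphi$ whose type is not $n$-safe has rank $n$ and takes its value in $\D^p$. Consequently every term of a sense type has rank at most $n$ and takes its value in $\D^p$.
\end{named}
\noindent We argue by induction on terms, noting that a type which is not $n$-safe has rank at least $n$. The constants have a safe type, and a variable of unsafe type is free. If $\sigma(\tau)$ has an unsafe type $d$, then $\sigma$ has an unsafe type $cd$. If $\sigma\langle\tau\rangle$ has an unsafe type $d'$, then $|d|\geq n$, and so $\sigma$ has an unsafe type $(cd)'$. In either case the induction hypothesis shows that $\sigma$ has rank $n$ and a value in $\D^p$. Then $\tau$ has rank less than $n$, so its value is also in $\D^p$. Hence the application has rank at most $n$, and its value lies in $\D^p$ by closure. The last sentence of \eqref{terms} follows because a safe sense type has rank less than $n$.

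Let $k\geq n$ bound the ranks of the types in $\varphi$ and their subtypes. For each $n$-safe type $c$ among these, $D_c$ is definable in $\HH_{n,k}$ with parameters from $H_n$. For, if $|c|<n$, then $D_c$ is itself such a parameter. Otherwise $c$ is a functional type with safe components, and \eqref{domains} defines $D_c$ from their domains and the predicate $H_{|c|}$.

We translate $\varphi$ into a formula $\varphi^*(x,y,\bar z,\bar v)$ of $\HH_{n,k}$. Restrict each bound variable to the definition of its domain, and read identity and extensional application set-theoretically. For each presentation symbol or intensional application symbol in $\varphi$, use a new variable from $\bar v$ to stand for its graph. By \eqref{terms}, these symbols all have interpretations in $\D^p$, and we let $\bar v^p$ list their graphs. If $p\in G_n$ and $x,y,\bar z$ lie in $\D^p$, then
\begin{equation}\label{translation}
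\D\models\varphi(x,y,\bar z)\quad\Longleftrightarrow\quad\HH_{n,k}\models\varphi^*(x,y,\bar z,\bar v^p).
\end{equation}
Indeed, by \eqref{terms}, intensional application is only ever performed on members of $\D^p$, so each term has the same value on both sides. In an atomic formula $\Delta_c(\sigma,\tau)$, the value of $\sigma$ lies in $\D^p$, and by \eqref{approx} so does anything it presents. So the atomic formulas agree, even when the value of $\tau$ lies outside $\D^p$. The quantifiers have the same ranges on both sides, and \eqref{translation} follows.

Now fix values for $\bar z$, and suppose that $\D\models\forall x\,\exists y\,\varphi$. For $x\in D_a$ and $q\in N_n$, define
\begin{equation}
W(x,y,q)\quad\Longleftrightarrow\quad y\in D^q_b,\text{ the }\bar z\text{ lie in }\D^q,\text{ and }\HH_{n,k}\models\varphi^*(x,y,\bar z,\bar v^q).
\end{equation}
By \eqref{towers}(II), the relation defined on $H_n$ by $\varphi^*$ belongs to $M_n$. Hence so does $W$. By \eqref{approx}, \eqref{names}(I) and \eqref{translation}, each $x\in D_a$ satisfies $\exists y\,W(x,y,q)$ for some $q\in G_n$. By \eqref{names}(II), there is $p\in G_n$ such that each $x$ has such a $q$ contained in $p$. The axiom of choice in $M_n$ gives a function $h\in M_n$ on $D_a$ such that, for each $x$, we have $W(x,h(x),q)$ for some $q\in N_n$ with $q\subseteq p$. Any such $q$ belongs to $G_n$. Therefore $h(x)\in D_b$, and $\D\models\varphi(x,h(x),\bar z)$ by \eqref{translation}. So $h$ belongs to $D_{ab}$ and is the required function.

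For the claim about representation functions in \S\ref{sec:other}, observe that each $\D^p$ is closed under them, with $p$ in place of $r_n$. In a predicative instance all bound variables have rank less than $n$, so every term takes its value in $\D^p$. The argument then goes through with the graphs of these functions added to $\bar v^p$.

\section{Appendix 3: Proof of the Finitary Consistency Theorem}

To prove \eqref{finitary} we add one degree at a time. We code definable relations by objects, in the manner of the consistency proofs for the predicative \emph{Grundgesetze} cited in \S\ref{sec:pred}. We handle choice by the method of asymmetric interpretation (cf.\ \cite{Cantini}).

The argument takes place in $\mathsf{WKL}_0$, which is conservative over primitive recursive arithmetic for $\Pi^0_2$ sentences. This system has $\Pi^0_1$-induction, and it proves that every consistent countable theory has a countable model with a satisfaction relation. It also proves that a theory is consistent if it is true in a countable structure which has a satisfaction relation merely for the instances of subformulas of its axioms (\cite{Simpson} \S\S II.8, IV.3, IX.3).

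Let $T_n$ be the following theory. Its language is our language restricted to the types of degree at most $n$, together with object constants $\bar0,\bar1,\ldots$ and a pairing symbol $(\cdot,\cdot)$. The latter accepts terms of any type and has values of type $e$. In this appendix, $[i,j,w]$ abbreviates $(\bar\imath,(j,w))$. The axioms are:
\begin{itemize}
\item[(a)] Pairing is injective, and the constants are distinct and are not pairs. The truth-values are exactly $0=\bar0$ and $1=\bar1$. Every entity is an object, and Extensionality holds.
\item[(b)] The senses of type $a'$ are exactly the objects $[\#a,j,w]$ in which $j=\bar0$ or $j=(\bar1,f)$ for some $f$ of type $a$. Such a sense presents $f$ just in case $j=(\bar1,f)$. Further, $s\langle u\rangle=[\#b,j,(s,u)]$, where $j=(\bar1,f(x))$ if $s$ presents $f$ and $u$ presents $x$, and $j=\bar0$ if the middle entry of $s$ or $u$ is $\bar0$.
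\item[(c)] All predicative choice instances in this language, for types of degree at most $n$.
\end{itemize}
Each axiom of the system in \eqref{finitary} follows from some $T_n$. For Plenitude and \eqref{pfo}, apply (c) to the map $w\mapsto[\#a,(\bar1,f),w]$, with $f$ taken as an object parameter. The theory $T_1$ holds in the free pairing algebra on the constants, where the instances of subformulas of its axioms are decidable. So by $\Pi^0_1$-induction, it suffices to assume that $T_n$ is consistent and show that $T_{n+1}$ is.

First we add choice terms. For each formula $\psi(x,\bar z)$, with $x$ of type $e$, take a new function symbol $\varepsilon_\psi$ with the axioms
\begin{equation}
\exists x\,\psi(x,\bar z)\rightarrow\psi(\varepsilon_\psi(\bar z),\bar z),\qquad
\forall x\,(\psi(x,\bar z)\leftrightarrow\psi(x,\bar w))\rightarrow\varepsilon_\psi(\bar z)=\varepsilon_\psi(\bar w).
\end{equation}
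This preserves consistency. For, in a countable model with a satisfaction relation, we can compute the first witness to $\psi$ (taking a fixed object if there is none), and thereby evaluate the subformulas of the new axioms. Repeat this $\omega$ times, so that every formula of the final language has its symbol. The result is consistent by $\Pi^0_1$-induction. Let $\A$ be a model of it with a satisfaction relation, and regard the domains of $\A$ as definable sets of objects.

List the formulas $\theta_i(x,y,z)$ of this language in three object variables. Given a binary relation $X$ on objects which is definable in $\A$ with parameters, let $i$ be least such that $X=\theta_i(\cdot,\cdot,z)$ for some $z$. Let $z^*$ be the value of the choice term for the set of all such $z$, and call $(\bar\imath,z^*)$ the \emph{code} of $X$. By the second axiom for choice terms, each definable relation has exactly one code. The set $C^k$ of codes with $i\leq k$ is definable, and so is the relation which decodes its members, by formulas primitive recursive in $k$.

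Define a structure $\A^k$ for the language of $T_{n+1}$ as follows. On types of degree at most $n$ it agrees with $\A$. The other domains are given by recursion on types. If $\|ab\|=n+1$, the entities of type $ab$ are those members of $C^k$ which code functions from the domain of $a$ to the domain of $b$ in $\A^k$, and extensional application is decoding. The new senses, presentation relations and intensional applications are as dictated by (b).

The $\A^k$ form an increasing chain of substructures, and they are definable in $\A$ by formulas primitive recursive in $k$ and the types. Each satisfies $T_n$ and the new axioms under (a) and (b). Given finitely many types, constant functions show that their domains are non-empty for all $k$ from some $k_0$ on. As for the new choice instances, we have:
\begin{named}{Proposition on Bounds}\label{bounds}
Given finitely many predicative choice instances for types of degree $n+1$, there is a monotone primitive recursive $\gamma$ with $\gamma(k)\geq k$ such that, for each of them, if $\A^k\models\forall x\,\exists y\,\varphi(x,y,\bar z)$, then $\A^{\gamma(k)}\models\exists h\,\forall x\,\varphi(x,h(x),\bar z)$.
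\end{named}
\noindent For, a choice term defines in $\A$ a function which picks a witness $y$ in $\A^k$ for each $x$. Its only parameter is the tuple $\bar z$, and the index of its definition is primitive recursive in $k$. This bounds the index of its code. Since the bound variables of $\varphi$ have degree at most $n$, the truth-value of $\varphi$ does not change along the chain.

Put all formulas in negation normal form. Call a formula $\Sigma$ if it has no universal quantifier of degree $n+1$, and $\Pi$ if it has no existential quantifier of that degree. Along the chain, $\Sigma$-formulas persist upward and $\Pi$-formulas persist downward. Formulate $T_{n+1}$ in a one-sided sequent calculus, replacing each new choice instance by the rule which passes from $\Gamma,\forall x\,\exists y\,\varphi$ to $\Gamma,\exists h\,\forall x\,\varphi(x,h(x))$. All the other axioms, including those of equality, are universal closures of $\Sigma$-formulas. We take their substitution instances as initial sequents.

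Suppose that $T_{n+1}$ is inconsistent. By partial cut elimination, which is available in primitive recursive arithmetic, there is a derivation of the empty sequent in which every formula is $\Sigma$ or $\Pi$ (cf.\ \cite{Buss} \S2.4). Choose $k_0$ and $\gamma$ for the types and choice rules occurring in it. Say that a sequent \emph{holds at $(k,l)$}, under an assignment in $\A^k$, if one of its $\Pi$-formulas is true in $\A^k$ or one of its $\Sigma$-formulas is true in $\A^l$. Writing $\gamma^j$ for the $j$-th iterate of $\gamma$, we claim:
\begin{named}{Proposition on Asymmetric Soundness}
If a subderivation has height at most $d$, then its last sequent holds at $(k,l)$, under every assignment in $\A^k$, whenever $k\geq k_0$ and $l\geq\gamma^{2^d}(k)$.
\end{named}
\noindent The proof is by induction on $d$, and the statement is $\Pi^0_1$ in the satisfaction relation of $\A$. Initial sequents are true in $\A^k$ and persist upward. The logical rules preserve holding at $(k,l)$. This is because quantifiers of degree at most $n$ have a fixed range, universal quantifiers of degree $n+1$ are read in $\A^k$, and terms take their values in $\A^k$.

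For the two remaining rules, let $m=\gamma^{2^{d-1}}(k)$. The premise of a choice rule holds at $(k,m)$, and $\gamma(m)\leq l$, so its conclusion holds at $(k,l)$ by \eqref{bounds}. Finally, consider a cut with premises $\Gamma,\psi$ and $\Gamma,\neg\psi$, where $\psi$ is $\Sigma$. The first premise holds at $(k,m)$. So either $\Gamma$ holds at $(k,m)$, or $\psi$ is true in $\A^m$. In the latter case, since the second premise holds at $(m,l)$, so does $\Gamma$. Either way, persistence shows that $\Gamma$ holds at $(k,l)$.

The empty sequent holds nowhere, so we have a contradiction. Thus $T_{n+1}$ is consistent, and the Finitary Consistency Theorem is proved.

\end{document}
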